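\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib,10pt]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Non-uniqueness of static black holes in Kaluza-Klein theory with small circle size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albertini, Platt and Wiseman conjectured that the homogeneous black string is the only static vacuum black hole in Kaluza-Klein theory once the circle radius $L$ is small compared to the Schwarzschild radius $R_S$. Explicit axisymmetric solutions containing bubbles of nothing are known exceptions, but in five dimensions only two such families have a connected horizon. We prove that no finite list of exceptions can rescue the conjecture. For every integer $k$ between 2 and a constant times $R_S/L$ we construct a smooth static black hole of the given mass, whose horizon is connected and carries $k$ small bubbles. The number of solutions therefore grows at least linearly in $R_S/L$. In five dimensions the horizon is a connected sum of $k-1$ copies of $S^1\times S^2$, and for $k\ge3$ there is no rotational symmetry in the extended directions. The construction works in every higher dimension, and with further compact circles. On a torus with one sufficiently short side it gives black holes of arbitrarily large mass that are inhomogeneous along the other sides, so the static solutions do not truncate to those of the lower dimensional theory. The solutions are obtained by gluing. The main input is that the Euclidean Schwarzschild metric has no zero modes with the relevant symmetry, which we prove directly.
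\end{abstract}

\maketitle

\section{Introduction}

In any dimension the only static, asymptotically flat vacuum black hole is the Schwarzschild solution~\cite{GIS}. Compactifying one direction on a circle changes this. The product of Schwarzschild with the circle, the homogeneous black string, is unstable when it is thin~\cite{GL}. It is then joined by inhomogeneous strings~\cite{Gubser,Wiseman} and by black holes localized on the circle, as reviewed in~\cite{HW}. These additional solutions have only been found when the horizon is not much larger than the circle.

It is natural to hope that uniqueness returns when the circle is small. Let $L$ be its radius, and let $R_S$ be the horizon radius of the homogeneous string with the same mass as a given solution. Albertini, Platt and Wiseman~\cite{APW} conjectured that in five dimensions every smooth static black hole with $R_S/L$ large enough is a homogeneous string. As evidence they studied spherically symmetric solutions of string topology in a cavity, and bounded an integral norm of certain Kaluza-Klein modes by a multiple of $L$. In the same setting Albertini and Platt~\cite{AP} proved that the homogeneous string is the only solution in a neighbourhood of itself.

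Read literally, the conjecture has known exceptions, because the circle may shrink smoothly to zero on a bubble of nothing~\cite{Witten}. Emparan and Reall~\cite{ER} found a black hole sitting on a bubble. Elvang and Horowitz~\cite{EH} showed that such a black hole can be arbitrarily large at fixed $L$, and also described a black string with two antipodal bubbles. Elvang, Harmark and Obers~\cite{EHO} constructed general chains of bubbles and black holes, and found infinite non-uniqueness among solutions with several horizons. All of these belong to the generalized Weyl class. In five dimensions they are axisymmetric, and only the one and two bubble families have a connected horizon. They are also invariant along the compact directions.

One might therefore try to repair the conjecture. Perhaps a heavy black hole with connected horizon must belong to one of these few families, or at least to a bounded number of families. Or perhaps heavy black holes need only be homogeneous along the internal space, as effective field theory suggests. Here we show that the first repair fails already in five dimensions, and that the second fails once there is more than one circle.

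We consider vacuum gravity asymptotic to $\mathbb{R}^{1,d-1}\times T^p\times S^1$, where the circle has radius $L$ and $T^p$ is a product of $p$ circles of radius $L'$. We write $n=d+p$, and again measure mass by the radius $R_S$ of the homogeneous solution. The theory of~\cite{APW} is the case $d=4$, $p=0$.

\begin{theorem}
\label{thm}
For each $d\ge4$ and $p\ge0$ there is a constant $C_0$ with the following property. Let $k\ge2$ be an integer, and suppose that
\begin{equation}
\label{eq:range}
R_S\ge C_0\,kL \;, \qquad \text{and, if } p\ge1, \qquad R_S\ge C_0L'\ge C_0^2L \;.
\end{equation}
Then there is a static vacuum black hole with these asymptotics and this mass, which is smooth on and outside a connected non-degenerate horizon, and has the following properties.
\begin{enumerate}
\item[(i)] The horizon is the connected sum of a manifold $H_1$ with $k-1$ copies of $S^2\times S^{n-3}$. Here $H_1$ does not depend on $k$, and is a sphere if $p=0$. In particular different $k$ give different solutions.
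\item[(ii)] If $d=4$, $p=0$ and $k\ge3$, translation along the circle is the only continuous symmetry of the static slice and its lapse.
\item[(iii)] If $p\ge1$, no Killing vector of the static slice that preserves the lapse tends at infinity to a translation with a non-zero component along $T^p$.
\end{enumerate}
\end{theorem}

Thus in five dimensions there are at least $R_S/(C_0L)-2$ black holes with connected horizon at each mass. Connected sums of $S^1\times S^2$ are allowed by the horizon topology theorems~\cite{GS,HHI}, but cannot occur for the solutions with two rotational symmetries on which earlier constructions rely (see for example~\cite{KWY}). We are not aware of a previous static vacuum example in five dimensions.

Our starting point is the observation of~\cite{EH} that a small bubble on a large black string has the geometry of Witten's expanding bubble, with only its static patch outside the horizon. We place $k$ such bubbles at the vertices of a regular polygon, where symmetry balances the forces on them. The corresponding surgery has been used to produce positively Ricci curved and almost Ricci flat metrics~\cite{ShaYang,Anderson}, whereas we need an exact solution. Weighted estimates proved by rescaling are a standard tool for this, and appear for a collapsing circle in~\cite{Foscolo}.

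In section~\ref{sec:linear} we treat the linear problem on the Schwarzschild solution, which describes both the string and the bubbles. In section~\ref{sec:KK} we carry out the gluing, with estimates uniform in $k$, and then determine the mass, topology and symmetries of the result. Section~\ref{sec:discussion} discusses what the theorem does and does not imply.

\section{Static perturbations of Schwarzschild}
\label{sec:linear}

For $q\ge2$ let $\mathcal{S}_q=\mathbb{R}^2\times S^q$ carry the Euclidean Schwarzschild metric with unit horizon radius,
\begin{equation}
g=N^2d\tau^2+d\rho^2+r^2\sigma \;, \qquad N^2=1-r^{1-q} \;, \qquad r'=N \;, \qquad \tau\sim\tau+\frac{4\pi}{q-1} \;.
\end{equation}
Here $\sigma$ is the unit round metric, a prime denotes $\partial_\rho$, and the horizon is at $\rho=0$. The group $O(2)$ translates and reflects $\tau$, and $O(q+1)$ acts on the sphere. The Lichnerowicz operator is
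\begin{equation}
(\Delta_Lh)_{ab}=-\nabla^2h_{ab}-2R_{acbd}h^{cd}+R_a{}^ch_{cb}+R_b{}^ch_{ac} \;.
\end{equation}
It has decaying zero modes that translate the black hole. We need to know that a discrete symmetry removes all static zero modes.

\begin{lemma}
\label{lem}
Let $0<\delta<1$, and let $\Gamma\subset O(q+1)$ be a subgroup that fixes no non-zero vector. If $h$ is a smooth symmetric tensor on $\mathcal{S}_q$, invariant under $O(2)\times\Gamma$, with $\Delta_Lh=0$ and $|h|=O(r^{-\delta})$, then $h=0$.
\end{lemma}

Perturbative uniqueness of static black holes was shown by a mode analysis in~\cite{Kodama}. We give a direct proof of the version we need.

We will twice use a standard fact about the flat Laplacian. Suppose a function $v$, defined outside a ball in $\mathbb{R}^m$ with $m\ge3$, grows sublinearly and has Laplacian $O(r^{-2-\lambda})$. Then for constants $c$ and $A$,
\begin{equation}
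\label{eq:decay}
v=c+O(r^{-\lambda}) \quad \text{if } 0<\lambda<m-2 \;, \qquad
v=c+A\,r^{2-m}+O(r^{-\lambda}) \quad \text{if } m-2<\lambda<m-1 \;.
\end{equation}
This follows by cutting off $v$, subtracting the Newtonian potential of its Laplacian, and applying Liouville's theorem.

\subsection{Gaussian normal gauge}

Interior elliptic estimates, on balls of radius comparable to $r$ with the $\tau$ circle unwrapped, give $|\nabla^jh|=O(r^{-\delta-j})$ for all $j$. On a Ricci flat space the trace and the divergence of $h$ are both annihilated by $\nabla^2$. Their squared norms are then subharmonic and decay, so they vanish. Hence $h$ is transverse and traceless, and solves the linearized Einstein equations.

Reflection of $\tau$ removes the cross terms with $d\tau$. Using indices $A,B$ on the sphere, define $\xi=u\,\partial_\rho+W^A\partial_A$ by
\begin{equation}
u=\frac12\int_0^\rho h_{\rho\rho}\,d\rho \;, \qquad
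W^A=-\int_\rho^\infty r^{-2}\sigma^{AB}\left(h_{\rho B}-\partial_Bu\right)d\rho \;.
\end{equation}
Smoothness of $h$ makes $h_{\rho\rho}$ even in $\rho$ and $h_{\rho B}$ odd. So $u$ is odd, $W$ is even, and $\xi$ is a smooth invariant vector field on $\mathcal{S}_q$. We have $u=O(r^{1-\delta})$ and $W^A=O(r^{-\delta})$, and therefore $|\nabla^j\xi|=O(r^{1-\delta-j})$. By construction
\begin{equation}
h-\mathcal{L}_\xi g=2N\nu\,d\tau^2+r^2s_{AB}\,dx^Adx^B \;,
\end{equation}
where $\nu$ and $s$ are $O(r^{-\delta})$ and $\nu'=O(r^{-1-\delta})$. This tensor is smooth at the horizon and has no $\rho\rho$ component, which forces $\nu=O(\rho^3)$ there.

\subsection{Proof of no zero modes}

Let $D$ be the connection of $\sigma$, and put $T=\sigma^{AB}s_{AB}$, $\alpha=N'/N$ and $\gamma=qr'/r$. The background equations give
\begin{equation}
\label{eq:background}
N''=-\gamma N' \;, \qquad \alpha'=-\alpha^2-\alpha\gamma \;, \qquad \gamma'=\alpha\gamma-\gamma^2/q \;.
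\end{equation}
The $\tau\tau$ and $\rho\rho$ components of the linearized Einstein equations are
\begin{equation}
\nu''+\gamma\nu'+\frac{D^2\nu}{r^2}+\frac12N'T'=0 \;, \qquad
\frac{\nu''}{N}-\frac{N''\nu}{N^2}+\frac{(r^2T')'}{2r^2}=0 \;.
\end{equation}
Writing $\nu=N'\zeta$, these become
\begin{equation}
\label{eq:zeta}
\frac12T'=-\zeta''+\gamma\zeta'+\gamma'\zeta-\frac{D^2\zeta}{r^2} \;, \qquad
\alpha\left(\zeta''-2\gamma\zeta'+(\gamma^2-\gamma')\zeta\right)+\alpha^2\gamma\,\zeta+\frac{(r^2T')'}{2r^2}=0 \;.
\end{equation}
We substitute the first equation into the second. By~\eqref{eq:background} the terms proportional to $\zeta$ and to $\zeta'$ cancel, and $\varphi=\zeta'$ obeys
\begin{equation}
\label{eq:phi}
\varphi''-\left(\frac{N'}{N}+(q-2)\frac{r'}{r}\right)\varphi'+\frac{D^2\varphi}{r^2}=0 \;.
\end{equation}
Up to a factor, $\varphi$ is the linearization of the logarithm of $|\nabla N|^2/(1-N^2)^{2q/(q-1)}$, the function used in the uniqueness proofs of~\cite{Robinson,AM}.

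Equation~\eqref{eq:phi} has the solution $r^{q-1}-1$, which vanishes on the horizon and is positive outside it. The function $\varphi$ also vanishes on the horizon. Since $N'=\frac12(q-1)r^{-q}$, it is $O(r^{q-1-\delta})$ at infinity. The maximum principle then gives $|\varphi|\le t\,(r^{q-1}-1)$ for every $t>0$, so $\varphi=0$. As $\zeta$ vanishes on the horizon, $\nu=0$.

The first equation in~\eqref{eq:zeta} now gives $T'=0$, and the $\rho A$ equation gives $D^As'_{AB}=0$. Since $s$ decays, it is itself transverse and traceless on each sphere. The $AB$ equation then reads
\begin{equation}
(Nr^qs')'=Nr^{q-2}\left(-D^2s+2s\right) \;.
\end{equation}
Thus $I=\int_{S^q}|s|^2$ obeys $(Nr^qI')'\ge0$. Because $N$ vanishes on the horizon, $I$ is non-decreasing. It tends to zero at infinity, so $s=0$.

We have shown that $h=\mathcal{L}_\xi g$. As $h$ is transverse and traceless, $\nabla^2\xi=0$. The vector $\xi$ has no $\tau$ component, and its Cartesian components at infinity have flat Laplacian $O(r^{-q-\delta})$. By~\eqref{eq:decay} they tend to a constant vector in $\mathbb{R}^{q+1}$. This vector is fixed by $\Gamma$ and so is zero. Then $|\xi|^2$ is subharmonic and decays, so $\xi=0$ and $h=0$. This proves the lemma.

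\section{Kaluza-Klein theory}
\label{sec:KK}

We work in Euclidean signature, in units where the homogeneous solution that we start from has unit horizon radius. This solution is $B\times S^1$, where
\begin{equation}
B=X\times T^p \;, \qquad X=\mathcal{S}_{d-2} \;,
\end{equation}
so that $B$ has dimension $n$. The circle has coordinate $z\sim z+2\pi L$. We fix an irrational $\delta\in(0,1)$. Unless stated otherwise, constants $C$, $c$ and those implied by $O(\cdot)$ are independent of the parameters $k$, $L$, $L'$ and of the number $\Lambda$ introduced below.

\subsection{Black string with bubbles}

The model for a bubble is a rescaled copy $Y$ of $\mathcal{S}_{n-1}$, with $z$ in the role of its Euclidean time,
\begin{equation}
g_Y=f\,dz^2+\frac{dy^2}{f}+y^2d\Omega^2_{(n-1)} \;, \qquad f=1-\left(\frac{\epsilon}{y}\right)^{n-2} \;, \qquad \epsilon=\frac{n-2}{2}L \;.
\end{equation}
This is smooth at $y=\epsilon$. We regard $y$ and the sphere as polar coordinates for a point $x\in\mathbb{R}^n$, so that $g_Y$ approaches $|dx|^2+dz^2$ when $|x|\gg\epsilon$.

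The horizon of $X$ is the unit sphere in $\mathbb{R}^2\times\mathbb{R}^{d-3}$. Let $\mathcal{C}$ be its great circle in the first factor. Let $P\subset B$ consist of $k$ equally spaced points of $\mathcal{C}$, placed at the origin of $T^p$. We take a large number $\Lambda$, put $a=\Lambda\epsilon$, and call the parameters admissible if
\begin{equation}
\label{eq:admissible}
ka\le1 \;, \qquad a^2\le\Lambda^{2-n} \;, \qquad \text{and, if } p\ge1, \qquad a\le L'\le\Lambda^{-1} \;.
\end{equation}
The balls of radius $3a$ about the points of $P$ are then embedded and disjoint.

In each ball we take normal coordinates $x$. We remove the region $|x|\le a$ from $B\times S^1$ and insert the region $y\le a$ of $Y$, which we call a cap. On $a\le|x|\le2a$ we interpolate between the two metrics, using a fixed cutoff function of $|x|/a$. This gives a complete manifold $(\mathcal{M},g_0)$.

On the annulus $g_Y$ differs from $|dx|^2+dz^2$ by $O(\Lambda^{2-n})$, and the product metric differs from it by $O(a^2)$. Each derivative costs a factor $a^{-1}$. So $\mathrm{Ric}(g_0)$ is supported on the annuli, and
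\begin{equation}
\label{eq:ricci}
|\nabla^j\mathrm{Ric}(g_0)|\le C_j\,\Lambda^{2-n}a^{-2-j} \;.
\end{equation}

The product metric and the set $P$ are preserved by
\begin{equation}
G=O(2)_\tau\times O(2)_z\times D_k\times O(d-3)\times\mathbb{Z}_2 \;,
\end{equation}
where $D_k$ is the dihedral group of the polygon and $\mathbb{Z}_2$ acts as $-1$ on $T^p$. Isometries of $B$ act orthogonally on normal coordinates, and $O(n)$ acts on $Y$. Hence $G$ acts isometrically on $(\mathcal{M},g_0)$. Two features of this action balance the forces. Firstly, $D_k\times O(d-3)$ fixes no non-zero vector of $\mathbb{R}^{d-1}$, as $k\ge2$. Secondly, the stabilizer of each cap contains the map $x\to-x$. This map combines a half period of $\tau$, the reflection of $\mathcal{C}$ about the chosen point, and $-1$ in each of the last two factors of $G$.

\subsection{Equations and norms}

We seek a $G$-invariant metric $g=g_0+h$ that solves the harmonic Einstein equation~\cite{HKW},
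\begin{equation}
\label{eq:harmonic}
\mathrm{Ric}(g)-\frac12\mathcal{L}_Vg=0 \;, \qquad V^a=g^{bc}\left(\Gamma^a_{bc}(g)-\Gamma^a_{bc}(g_0)\right) \;.
\end{equation}
With $\Delta_L$ now the Lichnerowicz operator of $g_0$, this takes the form
\begin{equation}
\label{eq:expanded}
\mathrm{Ric}(g_0)+\frac12\Delta_Lh+Q(h)=0 \;.
\end{equation}
Here $Q$ is a sum of contractions of $h\,\nabla^2h$, $\nabla h\,\nabla h$ and $\mathrm{Riem}(g_0)\,h\,h$, with coefficients that are smooth functions of $h$.

Define a local length scale $\ell$ to be $y$ in the caps, and the distance in $B$ to $P$ elsewhere. Then $\ell\ge\epsilon$, the function $\ell$ is uniformly Lipschitz, and
\begin{equation}
\label{eq:curvature}
|\nabla^j\mathrm{Riem}(g_0)|\le C_j\,\ell^{-2-j} \;.
\end{equation}
About each point we pull back by the exponential map to the ball of radius $c\ell$ in the tangent space, and rescale that ball to unit size. This unwraps any short circles, and by~\eqref{eq:curvature} the resulting metrics have uniformly bounded geometry. Let $|h|_{j}$ denote the $C^{j,1/2}$ norm of the orthonormal components of $h$ on this ball. We let $\mathcal{E}$ and $\mathcal{F}$ be the Banach spaces of $G$-invariant symmetric tensors with norms
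\begin{equation}
\|h\|_{\mathcal{E}}=\sup\left(\frac{\ell}{\epsilon}\right)^{\delta}|h|_{2} \;, \qquad
\|F\|_{\mathcal{F}}=\sup\left(\frac{\ell}{\epsilon}\right)^{\delta}\ell^2\,|F|_{0} \;.
\end{equation}
From~\eqref{eq:ricci} we have
\begin{equation}
\label{eq:error}
\|\mathrm{Ric}(g_0)\|_{\mathcal{F}}\le C\eta \;, \qquad \eta\equiv\Lambda^{\delta+2-n}\le\Lambda^{-1} \;.
\end{equation}
Since $\epsilon/\ell\le1$, all $h$ and $\tilde h$ in a fixed small ball of $\mathcal{E}$ obey
\begin{equation}
\label{eq:quadratic}
\|Q(h)-Q(\tilde h)\|_{\mathcal{F}}\le C\left(\|h\|_{\mathcal{E}}+\|\tilde h\|_{\mathcal{E}}\right)\|h-\tilde h\|_{\mathcal{E}} \;.
\end{equation}

\subsection{Bound on the linear operator}

\begin{proposition}
\label{prop}
For all sufficiently large $\Lambda$ and all admissible parameters, $\Delta_L:\mathcal{E}\to\mathcal{F}$ is invertible and $\|h\|_{\mathcal{E}}\le C\|\Delta_Lh\|_{\mathcal{F}}$.
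\end{proposition}

Firstly we show that the operator has index zero. In this paragraph constants may depend on the parameters. On $r\ge2$ the metric is the exact product, and
\begin{equation}
-\nabla^2r^{-\delta}\ge\delta(d-3-\delta)\,r^{-2-\delta} \;.
\end{equation}
Solve $-\nabla^2\phi=1$ on the compact region inside $r=4$, with zero boundary values. Let $\chi$ be a cutoff equal to one inside $r=3$ and zero near and beyond $r=4$. For large $K$ the function
\begin{equation}
b=\chi\phi+K\min\left(r^{-\delta},2^{-\delta}\right) \;,
\end{equation}
with the minimum taken constant inside $r=2$, obeys $-\nabla^2b\ge c\,\ell^{-2-\delta}$ weakly. By Kato's inequality, solutions of $-\nabla^2h=F$ with zero data at $r=R$ satisfy $|h|\le C\|F\|_{\mathcal{F}}\,b$. Letting $R\to\infty$ gives a solution in $\mathcal{E}$, which is unique by the maximum principle. So $-\nabla^2:\mathcal{E}\to\mathcal{F}$ is an isomorphism. The curvature terms in $\Delta_L$ are a compact perturbation, as the curvature decays faster than $r^{-2}$. It therefore suffices to prove the estimate.

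We will need two facts about singular solutions. Suppose $\Delta_Lh=0$ away from a submanifold $\Pi$ of codimension at least three, and $|h|\le C\,\mathrm{dist}(\cdot,\Pi)^{-\delta}$. Cutting off a test tensor within distance $t$ of $\Pi$ produces an error $O(t^{-\delta}\,t^{-2}\,t^{3})$, which tends to zero. So $h$ is a weak solution everywhere, and extends smoothly across $\Pi$. If in addition the space is Euclidean and $\Pi$ is an affine subspace, the components of $h$ are entire harmonic functions. Their averages over balls of radius $R$ are $O(R^{-\delta})$, so in this case $h=0$.

Now suppose the estimate fails. Then there are admissible parameters with $\Lambda_j\to\infty$, and tensors with $\|h_j\|_{\mathcal{E}}=1$ and $\|\Delta_Lh_j\|_{\mathcal{F}}\to0$. By~\eqref{eq:admissible}, $a_j$, $\epsilon_j$ and $L'_j$ all tend to zero. The local Schauder estimates give
\begin{equation}
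\|h\|_{\mathcal{E}}\le C\left(\|\Delta_Lh\|_{\mathcal{F}}+\sup\,(\ell/\epsilon)^\delta|h|\right) \;,
\end{equation}
so there are points $o_j$ at which $(\ell/\epsilon_j)^\delta|h_j|\ge c>0$. Let $\ell_j=\ell(o_j)$. We multiply the metric by $\ell_j^{-2}$, and $h_j$ by $(\ell_j/\epsilon_j)^\delta\ell_j^{-2}$. The rescaled tensors then obey
\begin{equation}
\label{eq:rescaled}
|h_j|(o_j)\ge c \;, \qquad |h_j|_2\le C(\ell/\ell_j)^{-\delta} \;.
\end{equation}
In each of the cases below a subsequence converges locally in $C^2$ to a solution $h$ of $\Delta_Lh=0$, which is non-zero at the limit of $o_j$. After passing to a subsequence one of these cases must occur.

\emph{(a) $\ell_j/\epsilon_j$ is bounded.} The points $o_j$ lie in a cap, which exhausts $Y$ as $\Lambda_j\to\infty$. The limit is a tensor on $Y$ that is $O(y^{-\delta})$, and is invariant under $O(2)_z$ and $x\to-x$. It vanishes by lemma~\ref{lem} with $\Gamma=\{\pm1\}$.

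\emph{(b) $\ell_j/\epsilon_j\to\infty$ and $\ell_j\to0$.} We unwrap $z$ and $T^p$, and use rescaled normal coordinates about the nearest lift of a point of $P$. Outside the bubbles, $g_0$ differs from the product metric by $O((\epsilon/\ell)^{n-2}+a^2)$, with the corresponding bounds on derivatives. So the limit space is flat $\mathbb{R}^{n+1}$ with a closed set $Z$ removed, where $Z$ is the limit of the lifts of $P\times S^1$. These lifts lie in $\mathcal{C}\times\mathbb{R}^{p+1}$. Thus, however $k_j$ and $L'_j$ behave, $Z$ lies in an affine subspace $\Pi$ of codimension $d-1\ge3$. By~\eqref{eq:rescaled},
\begin{equation}
|h|\le C\,\mathrm{dist}(\cdot,Z)^{-\delta}\le C\,\mathrm{dist}(\cdot,\Pi)^{-\delta} \;.
\end{equation}
Hence $h$ vanishes off $\Pi$, and by continuity everywhere off $Z$.

\emph{(c) $\ell_j$ has a finite positive limit.} We again unwrap $z$ and $T^p$. Up to scale the limit space is $X\times\mathbb{R}^{p+1}$, with a closed subset of $\mathcal{C}\times\mathbb{R}^{p+1}$ removed. This submanifold has codimension $d-1$, so $h$ extends smoothly, and $h=O(r^{-\delta})$. The $h_j$ have bounded derivatives and periods tending to zero, so $h$ is constant along $\mathbb{R}^{p+1}$. It therefore splits into functions, one-forms and a symmetric tensor on $X$.

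The functions and one-forms are annihilated by $\nabla^2$ and decay, so they vanish. The symmetric tensor is invariant under $O(2)_\tau\times\Gamma$. Here $\Gamma=D_k\times O(d-3)$ if $k_j$ has a constant subsequence, and $\Gamma=SO(2)\times O(d-3)$ if $k_j\to\infty$. In either case it vanishes by lemma~\ref{lem}.

\emph{(d) $\ell_j\to\infty$.} Now we unwrap $\tau$ as well. The limit space is flat $\mathbb{R}^{d-1}\times\mathbb{R}^{p+2}$ with $\Pi=\{0\}\times\mathbb{R}^{p+2}$ removed, and $|h|\le C\,\mathrm{dist}(\cdot,\Pi)^{-\delta}$. So again $h=0$.

Every case gives a contradiction, which proves the proposition.

\subsection{Exact solutions}

By proposition~\ref{prop} together with~\eqref{eq:error} and~\eqref{eq:quadratic}, for large $\Lambda$ the map
\begin{equation}
h\to-2\Delta_L^{-1}\left(\mathrm{Ric}(g_0)+Q(h)\right)
\end{equation}
is a contraction of a ball in $\mathcal{E}$ whose radius is independent of all parameters. So~\eqref{eq:expanded} has a unique solution in this ball. It is smooth by elliptic regularity, and obeys
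\begin{equation}
\label{eq:hbound}
\|h\|_{\mathcal{E}}\le C\eta \;.
\end{equation}

We must check that $g$ is Ricci flat, for which we use the argument of~\cite{FLW}. The contracted Bianchi identity applied to~\eqref{eq:harmonic} gives $\nabla^2V_a+R_{ab}V^b=0$, with all quantities now those of $g$. Using~\eqref{eq:harmonic} once more,
\begin{equation}
\nabla^2|V|^2+V^a\nabla_a|V|^2=2|\nabla V|^2\ge0 \;.
\end{equation}
The manifold has no boundary and $V$ decays at infinity. The maximum principle gives $V=0$, and so $\mathrm{Ric}(g)=0$.

Let $H$ be the fixed point set of $\partial_\tau$. In a cap $\partial_\tau$ rotates a 2-plane in $\mathbb{R}^n$, and the polar angle in that plane extends the angle defined by $\tau$ outside the cap. Thus $\mathcal{M}\setminus H$ is the product of the $\tau$ circle with the interior of a manifold $\Sigma$ whose boundary is $H$. Invariance under $O(2)_\tau$ gives
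\begin{equation}
g=N^2d\tau^2+g_\Sigma \;,
\end{equation}
where $N$ now denotes the lapse of the new solution. It is positive off $H$ and tends to one at infinity. Since $g$ is smooth and $\tau$ has period $4\pi/(d-3)$, we have $|\nabla N|=(d-3)/2$ on $H$. Setting $\tau=it$ gives a static vacuum spacetime which extends smoothly through a bifurcate Killing horizon with this surface gravity.

\subsection{Mass and tension}

We take Cartesian coordinates on the region $r\ge2$, where $g_0$ is the product metric, and write $\Delta_0$ for the flat Laplacian. Suppose that $|h|\le C\eta\,r^{-\lambda}$ with $\lambda\ge\delta$, as~\eqref{eq:hbound} gives for $\lambda=\delta$. Interior estimates then give $|\partial^jh|\le C_j\eta\,r^{-\lambda-j}$. The background is flat up to $O(r^{3-d})$ and $d-3>\delta$, so~\eqref{eq:expanded} implies
\begin{equation}
\Delta_0h=O(\eta\,r^{-2-\lambda-\delta}) \;.
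\end{equation}
The derivative bounds also show that $h$ differs from its average over $T^p$ by terms that decay faster than any power of $r$.

We apply~\eqref{eq:decay} to this average. Each application increases $\lambda$ by $\delta$, and as $\delta$ is irrational we never meet the value $d-3$. After finitely many steps we obtain
\begin{equation}
\label{eq:expansion}
h_{ab}=\frac{A_{ab}}{r^{d-3}}+O(\eta\,r^{-\lambda}) \;, \qquad \lambda>d-3 \;, \qquad |A_{ab}|\le C\eta \;,
\end{equation}
with constant $A_{ab}$. The expansion may be differentiated. The solution thus has the standard Kaluza-Klein asymptotics. Its ADM mass per unit internal volume is that of the product metric plus a linear function of $A_{ab}$, so that
\begin{equation}
R_S=1+O(\eta) \;.
\end{equation}

We now show that every mass in the range~\eqref{eq:range} is attained. Fix a large $\Lambda$ and an integer $k\ge2$. If $p\ge1$, fix also a ratio $L'/L\ge(n-2)\Lambda/2$. The parameters are admissible precisely when
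\begin{equation}
0<\epsilon\le\epsilon_*=\min\left\{\frac{1}{k\Lambda}\,,\;\Lambda^{-n/2}\,,\;\frac{(n-2)L}{2\Lambda L'}\right\} \;,
\end{equation}
where the last entry is omitted for $p=0$.

The mass is continuous on this interval. To see this, take $\epsilon_j\to\epsilon$, and identify the manifolds equivariantly so that the metrics $g_0$ converge smoothly on compact sets. By~\eqref{eq:hbound} any subsequence of the solutions $h_j$ has a further subsequence that converges locally in $C^2$. The limit solves~\eqref{eq:expanded} and has norm $O(\eta)$, so by uniqueness it is the solution at $\epsilon$. The remainder in~\eqref{eq:expansion} is uniform, and so the coefficients $A_{ab}$ converge too.

The scale invariant ratio $R_S/L$ is therefore a continuous function on $(0,\epsilon_*]$. It diverges as $\epsilon\to0$, and is at most $(n-2)/\epsilon_*$ at $\epsilon_*$. So it takes every value above $C_0\max(k,L'/L)$, or above $C_0k$ if $p=0$, for a constant $C_0$ depending on $\Lambda$. We also take $C_0\ge(n-2)\Lambda/2$. An overall rescaling now gives a solution for all data obeying~\eqref{eq:range}.

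In five dimensions the bubbles can be counted from infinity. Here $\epsilon=L$, and we write $N^2\simeq1-c_t/r$ and $|\partial_z|^2\simeq1+c_z/r$. Since $\partial_z$ is a hypersurface orthogonal Killing vector, $\log|\partial_z|$ is harmonic on $\mathcal{M}$ away from its fixed point set. That set consists of $k$ three-spheres, each of volume $2\pi^2L^3(1+O(\eta))$, and the flux out of each is $2\pi$ times its volume. The flux at infinity is $-16\pi^3Lc_z$. Hence $c_z=-\frac14kL^2(1+O(\eta))$.

The mass and relative tension are given by $2R_S=2c_t-c_z$ and $\mathcal{T}_{\rm rel}=(c_t-2c_z)/(2c_t-c_z)$~\cite{EHO}. We find
\begin{equation}
\mathcal{T}_{\rm rel}=\frac12+\frac{3k}{16}\left(\frac{L}{R_S}\right)^2\left(1+O(\eta)\right) \;,
\end{equation}
which exceeds the value $1/2$ of the homogeneous string. For $k=2$ this agrees with the small bubble limit of the explicit solution in~\cite{EH}.

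\subsection{Horizon topology and symmetries}

Let $\Omega_k$ be $S^{d-2}\times T^p$ with $k$ open balls removed. Outside the caps the horizon is $\Omega_k\times S^1$, and in each cap it is $S^{n-3}\times D^2$, where $D^2$ is a disc. Thus
\begin{equation}
H=\left(\Omega_k\times S^1\right)\cup\left(\partial\Omega_k\times D^2\right)=\partial\left(\Omega_k\times D^2\right) \;,
\end{equation}
which is connected. Removing one more ball changes $\Omega_k$ by a boundary connected sum with $S^{n-3}\times[0,1]$. It therefore changes $H$ by a connected sum with $S^{n-3}\times S^2$, which increases the sum of its Betti numbers by two. We set $H_1=\partial(\Omega_1\times D^2)$. For $p=0$ the manifold $\Omega_1$ is a ball and $H_1$ is a sphere. This proves (i).

Next take $d=4$, $p=0$ and $k\ge3$, so that $\pi_1(H)$ is free of rank $k-1\ge2$. The isometries of $\Sigma$ that preserve $N$ form a compact Lie group. It acts effectively on $H$, because an isometry that fixes the boundary pointwise is the identity. If its dimension were at least two, it would contain a 2-torus, $SU(2)$ or $SO(3)$, acting on $H$ with principal orbits of dimension at least two.

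By the structure theorem for such actions~\cite{Mostert}, $H$ would then be a single orbit, a bundle of orbits over a circle, or a union of two disc bundles over orbits. The principal orbits are tori or have finite fundamental group. In every case $\pi_1(H)$ would have a solvable subgroup of finite index, which a free group of rank at least two does not. So the isometry group is one dimensional, and its identity component is generated by $\partial_z$. This proves (ii).

For (iii) we locate the bubbles using curvature. By~\eqref{eq:curvature} and~\eqref{eq:hbound}, $|\mathrm{Riem}(g)|\le C\ell^{-2}$ everywhere. At $y=\epsilon$ the curvature differs from that of $Y$ by $O(\eta\,\epsilon^{-2})$, and so is at least $c_1L^{-2}$ for some fixed $c_1>0$. The set
\begin{equation}
\mathcal{K}=\left\{|\mathrm{Riem}(g)|\ge c_1L^{-2}\right\}
\end{equation}
thus meets every cap and is contained in $\{\ell\le C\epsilon\}$. For large $\Lambda$ it lies inside the caps.

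Suppose there were a Killing vector of the kind described in (iii). It extends to $\mathcal{M}$, and lifts to the cover in which $T^p$ is replaced by $\mathbb{R}^p$. Its flow preserves each connected component of the preimage of $\mathcal{K}$, and these components are bounded. So one orbit is bounded, and since the flow is by isometries all orbits are bounded.

On the other hand $N<1$ everywhere by the maximum principle, so a level set of $N$ with value close to one lies far out in the asymptotic region. An orbit starting on this level set remains on it. Along that orbit the $\mathbb{R}^p$ component of the Killing vector stays close to a non-zero constant, so the orbit is unbounded. This contradiction proves (iii), and completes the proof of theorem~\ref{thm}.

Finally, we note that even the horizon topology together with the mass does not determine a solution. For $d=4$ and $p=0$, replace the polygon by the vertices of a regular tetrahedron, and $D_k\times O(1)$ by the tetrahedral group. This group fixes no non-zero vector, and the stabilizer of a vertex fixes no non-zero tangent vector there. So lemma~\ref{lem} again applies in cases (a) and (c). In cases (b) and (c) the set to be removed now lies over finitely many points of $X$, and the rest of the argument is unchanged.

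At every sufficiently large mass we therefore have two solutions with $k=4$ and the same horizon topology. Up to errors $O(\eta+a)$, the diameter of $\mathcal{K}$ is $\pi$ for the square and $\arccos(-1/3)$ for the tetrahedron. Hence the two are not isometric.

\section{Discussion}
\label{sec:discussion}

We have shown that shrinking the Kaluza-Klein circle at fixed mass produces an unbounded number of static black holes, even if the horizon is required to be connected. In five dimensions those with three or more bubbles have new horizon topologies and lie outside the Weyl class. The conjecture of~\cite{APW} therefore cannot be restored by adding the known bubble solutions as exceptions. A uniqueness theorem for small circles must contain a hypothesis that excludes these bubbles, such as spherical symmetry or a condition on the topology. A natural choice is to require that the circle is not contractible, since the spin structure used in supersymmetric compactifications does not extend over a bubble.

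The solutions also show the limits of measuring inhomogeneity by an integral norm. Outside the gluing regions the metric differs from the homogeneous one by $O((\epsilon/\ell)^\delta)$, which tends to zero at any fixed distance from the bubbles. Yet the curvature at the bubbles is of order $L^{-2}$. For $p\ge1$ this curvature is localized on the torus, and translation invariance is broken however large the mass. The question raised in~\cite{APW} of whether integral smallness improves to pointwise smallness thus has a negative answer for general static solutions on such tori.

Our result has several limitations. The solutions are not spherically symmetric, so they conflict with neither the bound of~\cite{APW} nor the local theorem of~\cite{AP}, and we make no statement about the class studied there. They all remain invariant along the shortest circle. In particular we have not found a heavy five dimensional black hole with excited Kaluza-Klein modes. The constant $C_0$ comes from an argument by contradiction and is not explicit. We have also not studied stability, although the negative mode of Witten's bubble leads us to expect that the solutions are unstable.

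Symmetry was used only to balance the forces on the bubbles and on the black hole. Heuristically the bubbles attract one another through the scalar that measures the size of the circle, and we would expect a solution near each non-degenerate equilibrium of this interaction on the horizon. If so, the true number of solutions should grow much faster than the linear bound proved here. It would be interesting to establish this, and to learn whether a horizon densely covered in bubbles can support scalar hair that survives as the circle size goes to zero.

\end{document}
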